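\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\operatorname{div}_H}
\newcommand{\nH}{\nabla_H}

\begin{document}

\title[Periodic solutions to the primitive equations]{Strong Time-Periodic Solutions to the 3D Primitive Equations for Large Forces in $L^p(L^q)$: the Optimal Range}
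\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p,q<\infty$. We prove that, if $1/p+1/q\le1$, the three-dimensional primitive equations have a time-periodic solution in the maximal regularity class for every time-periodic force in $L^p(0,T;L^q(\Omega))$, whatever its size. In particular, every time-independent force in $L^q(\Omega)$, $q>1$, admits a steady state in $W^{2,q}(\Omega)$. The range is optimal: if $1/p+1/q>1$, there are arbitrarily small forces whose weak periodic solution is unique and has neither $\partial_tv$ nor $\nabla^2v$ in $L^p(0,T;L^q(\Omega))$.
\end{abstract}

\maketitle

\section{Introduction}

We look for solutions of a given period $T>0$ to the isothermal primitive equations
\begin{equation}\label{PE}
\partial_tv+u\cdot\nabla v-\Delta v+\nH\pi=f,\qquad \partial_z\pi=0,\qquad \operatorname{div}u=0\qquad\text{in }\R\times\Omega .
\end{equation}
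The fluid fills the layer $\Omega=G\times(-h,0)$ over the torus $G=\R^2/\mathbb Z^2$, with coordinates $(x,z)$. Its velocity $u=(v,w)$ has horizontal part $v=(v_1,v_2)$ and vertical part $w$. The pressure is $\pi$, and $f$ is a $T$-periodic force. The subscript $H$ marks operators acting on $x$ alone. On the surface $\Gamma_u=G\times\{0\}$ and on the bottom $\Gamma_b=G\times\{-h\}$ we require
\begin{equation}\label{BC}
\partial_zv=0,\ w=0\quad\text{on }\Gamma_u,\qquad\qquad v=0,\ w=0\quad\text{on }\Gamma_b .
\end{equation}

For the initial-value problem, weak solutions go back to Lions, Temam and Wang \cite{LTW}, and local strong solutions to Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{GMR}. Cao and Titi \cite{CT} showed that strong solutions with $H^1$ data are global; see also Kobelkov \cite{Kob} and, for the conditions \eqref{BC}, Kukavica and Ziane \cite{KZ}. The $L^q$ theory was begun by Hieber and Kashiwabara \cite{HK}. Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G20} then constructed solutions in the maximal $L^p$-$L^q$ regularity class for $1/p+1/q\le1$. For a force which is merely in $L^p(L^q)$ their solutions are local in time. The global continuation uses $L^2$ bounds and assumes, as does \cite{HHK}, that $f$ has a square integrable time derivative.

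Strong periodic solutions were obtained for small forces by Tachim Medjo \cite{TM} and by Hsia and Shiue \cite{HS}. Galdi, Hieber and Kashiwabara \cite{GHK} removed the smallness assumption: every periodic $f\in L^2(L^2)$ admits a strong periodic solution, and every time-independent $f\in L^2$ a strong steady state. Del Sarto, Hieber, Palma and Z\"ochling \cite{DHPZ} recently extended this to a coupled climate model, again for forces in $L^2(L^2)$. We know of no existence result for strong periodic solutions with large forces outside this class.

Our aim is to determine all pairs $(p,q)$ for which the theorem of \cite{GHK} holds with $L^p(L^q)$ in place of $L^2(L^2)$. They turn out to be {\em exactly those with $1/p+1/q\le1$}. If $p,q\ge2$, only higher integrability is at stake. The substance of the existence result lies in the cases $p<2$ and $q<2$. For $q<6/5$ the force need not take values in $H^{-1}$, so that not even the energy estimate is available.

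The a priori bounds under \eqref{BC} in \cite{KZ,HK,GHK,Kas} control the bottom stress in the pressure through an estimate for $\partial_zv$ in $L^2(H^1)$. For our forces this estimate fails already in the linear problem. We therefore proceed differently, in three steps. First, we remove the bottom stress from the pressure by means of the Poisson kernel of the heat equation. Second, we split off the response to $f$ of the drift-diffusion equation whose drift is the {\em unknown} velocity $u$, and bound $v$ in $L^\infty(L^b_HL^c_z)$ for some $b>4$, $c>2$. Third, we deduce from this a bound for $w$ which closes the maximal regularity estimate.

Several ingredients are borrowed. The splitting is in the spirit of Calder\'on \cite{Cal}, and the drift-independent bounds use the methods of Nash \cite{Nash} and of Boccardo and Gallou\"et \cite{BG}. That a two-dimensional pressure permits $L^r$ bounds for $v$ is an idea of \cite{CT,Kob}; we use it in a form close to \cite{CLT}. Mixed norms were applied to \eqref{PE} in \cite{GMR,HK,G21}, and an evolution equation for $w$ was exploited in \cite{FGH}.

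Section 2 contains the statements. In Section 3 we study the pressure and the drift-diffusion equation, and in Section 4 we derive the anisotropic bounds. Existence is proved in Section 5 and optimality in Section 6.

\section{Preliminaries and Main Results}

For a field $\phi$ on $\Omega$ put
\[
\overline\phi=\frac1h\int_{-h}^0\phi\,dz,\qquad w(\phi)=\int_z^0\dH\phi\,d\zeta,\qquad u(\phi)=(\phi,w(\phi)).
\]
The incompressibility and the boundary conditions for $w$ amount to $u=u(v)$ and $\dH\overline v=0$. Functions on $G$ are also regarded as functions on $\Omega$. We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ pairing, and $\|\cdot\|_{b,c}$ for the norm of $L^b_HL^c_z=L^b(G;L^c(-h,0))$. If no interval is indicated, $L^p(X)$ and $W^{1,p}(X)$ consist of $T$-periodic functions on $\R$, normed over one period. Let
\begin{align*}
\bH&=\{v\in L^2:\dH\overline v=0\},\qquad \bH^1=\{v\in\bH\cap H^1: v|_{\Gamma_b}=0\},\\
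D_q&=\{v\in W^{2,q}(\Omega):\dH\overline v=0,\ v|_{\Gamma_b}=0,\ \partial_zv|_{\Gamma_u}=0\},\\
\bF_{p,q}&=L^p(L^q),\qquad \bE_{p,q}=W^{1,p}(L^q)\cap L^p(D_q).
\end{align*}

\begin{definition}
i) Let $f\in\bF_{p,q}$. A {\em strong $T$-periodic solution} is a field $v\in\bE_{p,q}$ which, with $u=u(v)$ and some $\pi\in L^p(W^{1,q}(G))$, satisfies \eqref{PE} almost everywhere.

ii) Let $f\in L^1(L^2)$. A {\em weak $T$-periodic solution} (cf.\ \cite{GHK}) is a $T$-periodic, weakly continuous $v:\R\to\bH$ with $v\in L^2(\bH^1)$ such that
\begin{equation}\label{weak}
(v,\varphi)\big|_s^t=\int_s^t\big\{(v,\partial_t\varphi)-(\nabla v,\nabla\varphi)+(u(v)\cdot\nabla\varphi,v)+(f,\varphi)\big\}
\end{equation}
for all $s<t$ and all $\varphi\in C^\infty([s,t]\times\overline\Omega)$ with values in $\bH^1$, and such that for almost every $s$
\begin{equation}\label{EI}
\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\le\|v(s)\|_2^2+2\int_s^t(f,v)\qquad\text{for all }t>s .
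\end{equation}
Times $s$ with this property are called {\em good}.
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $T>0$ and $p,q\in(1,\infty)$ with $1/p+1/q\le1$. Then for every $f\in\bF_{p,q}$ problem \eqref{PE}--\eqref{BC} has a strong $T$-periodic solution $v\in\bE_{p,q}$. If $f$ does not depend on time, $v$ can be chosen independent of time.
\end{theorem}

The case $p=q=2$ is the theorem of \cite{GHK}. The choice $p=q'$ gives the next statement.

\begin{corollary}
For every $q\in(1,\infty)$ and every $f\in L^q(\Omega)$ there is a steady-state solution $(v,\pi)\in W^{2,q}(\Omega)\times W^{1,q}(G)$.
\end{corollary}

Beyond the line $1/p+1/q=1$ the conclusion fails, even for small forces.

\begin{theorem}\label{sharp}
Let $T>0$ and $p,q\in(1,\infty)$ with $1/p+1/q>1$. There are forces $f$, arbitrarily small in $\bF_{p,q}\cap L^1(L^2)$, which have exactly one weak $T$-periodic solution $v$, and for which
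\[
\partial_tv\notin L^p(L^q)\qquad\text{and}\qquad\nabla^2v\notin L^p(L^q).
\]
If $1/p+1/q\le3/2$, these forces have no strong $T$-periodic solution in $\bE_{p,q}$ at all.
\end{theorem}

\begin{corollary}\label{iff}
Let $p,q\in(1,\infty)$. Every $f\in\bF_{p,q}\cap L^1(L^2)$ admits a weak $T$-periodic solution belonging to $\bE_{p,q}$ if and only if $1/p+1/q\le1$.
\end{corollary}

\begin{remark}
The threshold is not the one suggested by the parabolic scaling, which is $2/p+3/q=3$. For $1/p+1/q>3/2$ we do not rule out solutions in $\bE_{p,q}$ which fail to be weak solutions. In \cite{GHK} strong solutions are by definition weak solutions, and in that sense Corollary \ref{iff} covers all exponents.
\end{remark}

We shall use three known facts. All exponents in them lie in $(1,\infty)$.

\smallskip\noindent
(F1) The hydrostatic Stokes operator, with domain $D_q$, generates an exponentially stable analytic semigroup and has maximal $L^p$-regularity \cite{HK,G17}. Hence (cf.\ \cite{AB}) for each $F\in\bF_{p,q}$ the equation $\partial_tv-\Delta v+\nH\pi=F$ has a unique solution $v=\cS F\in\bE_{p,q}$, $\nH\pi\in\bF_{p,q}$, and $\cS:\bF_{p,q}\to\bE_{p,q}$ is bounded. The semigroup maps into $C^\infty(\overline\Omega)$ for positive times, and $\bH$ has an orthonormal basis of smooth eigenfunctions \cite[Section 4]{G20}.

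\smallskip\noindent
(F2) By the mixed derivative theorem \cite{PS} and Sobolev's embedding in time,
\[
\bE_{p,q}\hookrightarrow L^a(H^{1+\sigma,q})\qquad\text{if }0<\sigma<1,\quad \tfrac1a\ge\tfrac1p-\tfrac{1-\sigma}2 .
\]
Sobolev's embedding on $G$ and Minkowski's inequality give $H^{\sigma,q}(\Omega)\hookrightarrow L^b_HL^q_z$ for $\sigma=2/q-2/b\ge0$.

\smallskip\noindent
(F3) Let $\cE F$ be the periodic solution of $\partial_t\phi-\Delta\phi=F$, $\phi|_{\Gamma_b}=0$, $\partial_z\phi|_{\Gamma_u}=0$. Then $\nH^2\cE$ is bounded on $L^a(L^b_HL^c_z)$. After odd reflection at $\Gamma_b$ and even reflection at $\Gamma_u$, this is a case of the Marcinkiewicz multiplier theorem for mixed norms \cite{Liz}, transferred to the torus.

\section{The Pressure and the Drift-Diffusion Equation}

We call a strong periodic solution {\em regular} if $f\in\bF_{n,n}$ and $v\in\bE_{n,n}$ for some $n>5$. Then $v$, $\nabla v$ and $u$ are continuous on $\R\times\overline\Omega$. Pressures are normalized to have mean zero.

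Let $R_s$ be the heat semigroup on $(-h,0)$ with Dirichlet condition at $-h$ and Neumann condition at $0$, and let $R_s(z,\zeta)$ be its kernel. Put $d=z+h$. The Poisson kernel $k(s,z)=\partial_\zeta R_s(z,\zeta)|_{\zeta=-h}$ is nonnegative and satisfies
\begin{equation}\label{k}
\int_0^\infty k(s,z)e^{-\omega^2s}ds=\frac{\cosh\omega z}{\cosh\omega h}\quad(\operatorname{Re}\omega^2\ge0),\qquad k+d\,|\partial_zk|\le\frac Cs\,e^{-c_0(s+d^2/s)}
\end{equation}
with some $c_0>0$. The bound follows from the method of images for $s\le1$ and from the eigenfunction expansion for $s\ge1$. Define
\[
\cK F(t,\cdot,z)=\int_0^\infty k(s,z)\,e^{s\Delta_H}F(t-s,\cdot,z)\,ds ,
\]
and define $\cK'$ and $\overline\cK$ likewise with the kernels $d\,\partial_zk$ and $\overline k$. By \eqref{k}, $\overline k$ is a probability density on $(0,\infty)$. Thus $\int\overline k\,e^{-s}ds<1$, and $\varrho=\sum_{j\ge1}\overline k^{\,*j}$ satisfies $\int\varrho\,e^{-s}ds<\infty$. On mean-free functions in $L^b(G)$ we have $\|e^{s\Delta_H}\|\le Ce^{-s}$. On such functions, therefore,
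\begin{equation}\label{inv}
(1-\overline\cK)^{-1}g(t)=g(t)+\int_0^\infty\varrho(s)e^{s\Delta_H}g(t-s)\,ds ,
\end{equation}
and the kernel is integrable in operator norm.

We say that an operator $\cT$ on periodic functions is of {\em pressure type} if
\[
\cT F(t)=\cT_0F(t)+\int_0^T\cT_sF(t-s)\,ds ,
\]
where the linear operators $\cT_s$, $0\le s<T$, commute with horizontal derivatives and, for all $b,c\in(1,\infty)$, map $L^b_HL^c_z$ boundedly into $W^{1,b}(G)$, with norm at most $\kappa(s)$ for some $\kappa=\kappa_{b,c}\in L^1(0,T)$. In particular,
\begin{equation}\label{T}
\|\cT F\|_{L^a(W^{1,b}(G))}\le C\|F\|_{L^a(L^b_HL^c_z)},\qquad1\le a\le\infty .
\end{equation}
Finally, let $\cH\phi=d^{-1}\int_{-h}^z\phi\,d\zeta$. By Hardy's inequality, $\cH$ is bounded on $L^b_HL^c_z$ for $c>1$.

\begin{lemma}\label{press}
The pressure of a regular solution is $\pi=\pi_f+\Pi(v,v)$, where $\pi_f$ is a finite sum of terms $\cT f_i$, and the bilinear map $\Pi(\phi,\psi)$ is a finite sum of terms
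\[
\cT[(\cA\,\partial_{x_j}\phi_i)\,\psi_l],\qquad\cA\in\{\mathrm{Id},\cH\}.
\]
The operators $\cT$ are of pressure type and depend only on $h$ and $T$.
\end{lemma}

\begin{proof}
We have $v=\cS F$ with $F=f-\dH(v\otimes v)-\partial_z(wv)$. Take the Fourier coefficient in $(t,x)$ at a frequency $(\tau,\xi)$ with $\xi\ne0$, and put $\omega^2=i\tau+|\xi|^2$. The function $1-\cosh\omega z/\cosh\omega h$ is the symbol of $1-\cK$. It satisfies the same boundary conditions as $v$, and $\omega^2-\partial_z^2$ maps it to the constant $\omega^2$. Multiplying the equation by it and averaging in $z$, we get
\[
(\partial_t-\Delta_H)\overline v+(1-\overline\cK)\nH\pi=\overline{(1-\cK)F}.
\]
Now apply $\dH$. We integrate the term containing $\partial_z(wv)$ by parts, using that $w=-d\,\cH\dH v$ vanishes at $z=0$ and $z=-h$. The result is
\[
\pi=(1-\overline\cK)^{-1}\Delta_H^{-1}\dH\Big\{\overline{(1-\cK)\big(f-\dH(v\otimes v)\big)}+\overline{\cK'\big((\cH\dH v)\,v\big)}\Big\}.
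\]
By \eqref{k}, the norms of $k(s,\cdot)$ and $d\,\partial_zk(s,\cdot)$ in $L^{c'}(-h,0)$ are at most $Cs^{-1+1/(2c')}e^{-c_0s}$. This is integrable because $c>1$. Moreover, $\Delta_H^{-1}\dH$ maps $L^b(G)$ into the mean-free functions of $W^{1,b}(G)$. Composing with \eqref{inv} and summing the resulting kernel over the periods, we obtain operators of pressure type.
\end{proof}

The pressure can be disregarded when estimating the vertical velocity.

\begin{lemma}\label{wlem}
Let $a,m\in(1,\infty)$, $W=L^m_HL^\infty_z$ and $F\in\bF_{n,n}$, $n>5$. Then $\|w(\cS F)\|_{L^a(W)}\le C\|w(\cE F)\|_{L^a(W)}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the pressure of $\cS F$ and $\beta=(\partial_t-\Delta_H)^{-1}\nH\pi$. The properties of the symbol of $1-\cK$ show that $\cS F=\cE F-(1-\cK)\beta$. The constraint on $\cS F$ then reads $(1-\overline\cK)\dH\beta=h^{-1}w(\cE F)|_{z=-h}$. By \eqref{inv}, $\|\dH\beta\|_{L^a(L^m)}\le C\|w(\cE F)\|_{L^a(W)}$. It remains to note that $|w((1-\cK)\beta)|\le h(1+\overline\cK)|\dH\beta|$ and that $\overline\cK$ is a contraction on $L^a(L^m)$.
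\end{proof}

Given a regular solution, let $P(t,s)$ be the evolution operator of
\begin{equation}\label{L}
L\theta:=\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=0,\qquad\theta|_{\Gamma_b}=0,\quad\partial_z\theta|_{\Gamma_u}=0 .
\end{equation}
It acts on vector fields componentwise.

\begin{lemma}\label{drift}
The following holds, with constants independent of $u$ in {\rm(a)--(c)}.
\begin{itemize}
\item[(a)] $\|P(t,s)\theta\|_{r}\le C(t-s)^{-\frac32(\frac1\ell-\frac1r)}\|\theta\|_\ell$ for $1\le\ell\le r\le\infty$.
\item[(b)] Let $1<r\le2$, $\lambda\ge0$, and let the scalar function $\theta$ solve $(L+\lambda)\theta=g$ with the boundary conditions of \eqref{L}. Then
\[
\int_s^t\!\!\int_\Omega|\theta|^{r-2}|\nabla\theta|^2\le C\big(\|\theta(s)\|_r+\|g\|_{L^1(s,t;L^r)}\big)^r .
\]
\item[(c)] $\big\|\int_s^tP(t,\tau)\nH\phi(\tau)\,d\tau\big\|_r\le C\|\phi\|_{L^2(s,t;L^r)}$ for $2\le r<\infty$.
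\item[(d)] If $\|v\|_{L^\infty(L^3)}\le M$, then for $1\le\ell\le c\le b<\infty$ and $0<t-s\le1$
\[
\|P(t,s)\theta\|_{b,c}\le C(M)\,(t-s)^{-\frac12(\frac3\ell-\frac2b-\frac1c)}\|\theta\|_\ell .
\]
\end{itemize}
\end{lemma}

The point of (d) is that nothing is assumed about the size of $w$.

\begin{proof}
The field $u$ is solenoidal and tangential to the boundary. So the drift disappears whenever the equation is tested with a function of $\theta$. In particular, $P(t,s)$ is a positive contraction on every $L^r$.

(a) This is Nash's argument. The energy identity and $\|\theta\|_2\le C\|\theta\|_1^{2/5}\|\nabla\theta\|_2^{3/5}$ give the case $(\ell,r)=(1,2)$. The adjoint problem has the same form, which gives the case $(2,\infty)$. Composition and interpolation yield the rest.

(b) Test with $(\theta^2+\eps)^{r/2-1}\theta$ and let $\eps\to0$.

(c) If $L\theta=\partial_{x_j}\phi$, testing with $|\theta|^{r-2}\theta$ and using Young's inequality gives $\frac d{dt}\|\theta\|_r^2\le\frac{r-1}2\|\phi\|_r^2$.

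(d) We may assume $s=0$. Let $\theta(t)=P(t,0)\theta_0$ with $\theta_0\ge0$ bounded and $\|\theta_0\|_1=1$. Then $N=\sup_{0<t\le1}t\|\overline\theta(t)\|_\infty$ is finite. Averaging \eqref{L} eliminates $w$:
\[
\partial_t\overline\theta-\Delta_H\overline\theta+\dH\overline{v\theta}=-h^{-1}\partial_z\theta|_{\Gamma_b}\le0 .
\]
By H\"older's inequality in $z$ and (a),
\[
\|\overline{v\theta}(t)\|_3\le CM\|\overline\theta(t)\|_\infty^{2/3}\|\theta(t)\|_\infty^{1/3}\le CMN^{2/3}t^{-7/6}.
\]
Duhamel's formula on $G$, started at $t/2$, now gives
\[
\|\overline\theta(t)\|_\infty\le\frac Ct+CMN^{2/3}\int_{t/2}^t(t-\tau)^{-5/6}\tau^{-7/6}d\tau\le\frac Ct\,(1+MN^{2/3}).
\]
Hence $N\le C(1+M^3)$. Since $|P\theta|^c\le P|\theta|^c$ by Jensen's inequality, it follows that $\|P(t,0)\theta\|_{\infty,c}\le C(M)t^{-1/c}\|\theta\|_c$ for every $\theta\in L^c$. Together with the contractivity on $L^c$ and H\"older's inequality in $x$, this proves (d) for $\ell=c$. For $\ell<c$ use (a) on the first half of the time interval.
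\end{proof}

\section{A Priori Bounds in Anisotropic Lebesgue Spaces}

This section is devoted to the central estimate of the paper.

\begin{proposition}\label{aniso}
For each $q\in(1,\infty)$ there are finite exponents
\begin{equation}\label{exp}
r>\max\{3,q\},\qquad c>2,\qquad m>\max\{2,q\}\quad\text{with}\quad\tfrac1m>\tfrac1q-\tfrac12,
\end{equation}
such that every regular solution with $\|f\|_{L^{q'}(L^q)}\le M$ satisfies
\[
\|v\|_{L^\infty(L^r)}+\|v\|_{L^\infty(L^{2m}_HL^c_z)}+\|\nabla v\|_{L^2(L^{3/2})}\le C(M,q,h,T).
\]
\end{proposition}

\begin{proof}
{\em Step 1: Splitting.} For $\lambda\ge1$ put
\[
V(t)=\int_{-\infty}^te^{-\lambda(t-s)}P(t,s)f(s)\,ds,\qquad U=v-V .
\]
Since $u$ is bounded, $U$ and $V$ belong to $W^{1,n}(L^n)\cap L^n(W^{2,n})$. They satisfy the boundary conditions of \eqref{L} and
\begin{equation}\label{UV}
(L+\lambda)V=f,\qquad LU=\lambda V-\nH\pi .
\end{equation}
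By Lemma \ref{drift}(a), $\|V\|_{L^{q'}(L^q)}\le C$, and $P(t,s):L^q\to L^3$ has norm at most $C(t-s)^{-\gamma_0}$, where $\gamma_0=\frac32(\frac1q-\frac13)_+<\frac1q$. H\"older's inequality in time thus shows that
\[
\eta:=\|V\|_{L^\infty(L^3)}\to0\qquad\text{as }\lambda\to\infty,
\]
at a rate depending only on $M,q,h,T$. We fix $\lambda$ so that $C_0\eta\le\frac12$, where $C_0=C_0(h,T)$ is the constant appearing in Step 3. From now on $C$ depends only on $M,q,h,T$ and on the exponents chosen.

By Lemma \ref{press},
\begin{equation}\label{pi}
\pi=\pi_f+\Pi(V,V)+\Pi_{\rm mix}+\Pi(U,U),\qquad\Pi_{\rm mix}=\Pi(U,V)+\Pi(V,U).
\end{equation}
We omit indices and write $\partial$ for a horizontal derivative. By the product rule, $\Pi_{\rm mix}$ is a finite sum of terms in which $V$ is not differentiated, namely
\begin{equation}\label{mix}
\cT[(\cA\partial U)V],\qquad\cT[(\cA V)\partial U],\qquad\partial\cT[(\cA V)U].
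\end{equation}

\smallskip\noindent
{\em Step 2: The gradient of $V$.} Put $q_0=\min\{q,2\}$ and
\[
\ell=\frac6{5-q_0}\in\Big(\frac32,2\Big],\qquad\ell_0=\frac6{7-q_0}>1,\qquad\text{so that}\quad\frac1{\ell_0}=\frac1\ell+\frac13 .
\]
We claim that for every $t$ there is a decomposition $\nabla V=g_1+g_2$ on $(t-1,t)$, depending on $t$, such that for every $\gamma<1$
\begin{equation}\label{g}
\|g_1\|_{L^2(t-1,t;L^2)}+\|g_2\|_{L^2(t-1,t;L^\ell)}+\int_{t-1}^t(t-\tau)^{-\gamma}\|g_2(\tau)\|_\ell\,d\tau\le C_\gamma .
\end{equation}
In particular, $\|\nabla V\|_{L^2(L^\ell)}\le C$.

If $q\ge2$, we take $g_2=0$ and apply Lemma \ref{drift}(b) with $r=2$. Let $q<2$, $t_j=t-2^{-j}$ and $I_j=(t_j,t_{j+1})$ for $j\ge0$. On $(t-1,t)$ write $V=V_*+\sum_jV^j$. Here $V_*$ solves $(L+\lambda)V_*=0$ with $V_*(t-1)=V(t-1)$, while $V^j$ vanishes up to time $t_j$ and solves $(L+\lambda)V^j=1_{I_j}f$. As in Step 1,
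\[
\sup_\tau\|V^j(\tau)\|_3\le C2^{-j(1/q-\gamma_0)} .
\]
Set
\[
g_1=\nabla V_*+\sum_j1_{(t_{j+1},t)}\nabla V^j,\qquad g_2=\sum_j1_{I_j}\nabla V^j .
\]
The energy identity gives $\|g_1\|_{L^2(t-1,t;L^2)}\le\|V(t-1)\|_2+\sum_j\|V^j(t_{j+1})\|_2\le C$. For a component $\theta$ of $V^j$, Lemma \ref{drift}(b) and H\"older's inequality give
\[
\int_{I_j}\!\int_\Omega|\theta|^{q-2}|\nabla\theta|^2\le C\|f\|^q_{L^1(I_j;L^q)}\le C|I_j|,\qquad\|\nabla\theta\|_\ell\le\big\||\theta|^{\frac q2-1}\nabla\theta\big\|_2\,\|\theta\|_3^{1-\frac q2}.
\]
Hence $\|g_2\|_{L^2(I_j;L^\ell)}\le C2^{-j/2}$ and $\|g_2\|_{L^1(I_j;L^\ell)}\le C2^{-j}$. Summation over $j$ proves \eqref{g}.

\smallskip\noindent
{\em Step 3: The energy of $U$.} Let $D=\|\nabla U\|_{L^2(L^2)}$, so that $\|U\|_{L^2(L^6)}\le CD$. By \eqref{UV} and periodicity,
\[
D^2=\int_0^T\lambda(V,U)-\int_0^T(\nH\pi,U).
\]
The first term is at most $CD$. If $\phi$ does not depend on $z$, then $(\nH\phi,v)=0$, and so $(\nH\phi,U)=-(\phi,\dH U)=-(\nH\phi,V)$. Consequently,
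\begin{equation}\label{two}
\Big|\int_0^T(\nH\phi,U)\Big|\le\min\big\{2D\|\phi\|_{L^2(L^2)},\ \eta\|\nH\phi\|_{L^1(L^{3/2})}\big\}.
\end{equation}
We apply this to each term of \eqref{pi}, using \eqref{T} and $W^{1,1}(G)\hookrightarrow L^2(G)$.

Since $\|(\cA\partial U)U\|_{3/2}\le C\|\nabla U\|_2^2$, the term $\Pi(U,U)$ contributes at most $C_0\eta D^2$ with $C_0=C_0(h,T)$. The first two products in \eqref{mix} are bounded by $CD$ in $L^2(L^{6/5})$, and the third is bounded by $CD$ in $L^2(L^2)$; the constants are of the form $C(h,T)\eta$. So $\|\Pi_{\rm mix}\|_{L^2(L^2)}\le C(h,T)\eta D$. We enlarge $C_0$ so that $C_0\eta D^2$ covers this contribution as well.

By Step 2, $(\cA\partial V)V$ is bounded in $L^2(L^{\ell_0})$, whence $\|\Pi(V,V)\|_{L^2(L^2)}\le C$. Finally, $\pi_f$ is bounded in $L^{q'}(W^{1,q}(G))$. For this term we use the first bound in \eqref{two} if $q\le2$, and the second if $q>2$. Altogether $D^2\le\frac12D^2+C(1+D)$, that is,
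\begin{equation}\label{D}
\|\nabla U\|_{L^2(L^2)}\le C .
\end{equation}
With Step 2 this proves the asserted bound for $\nabla v$.

\smallskip\noindent
{\em Step 4: Bounds uniform in time.} Let $Z=L^b_HL^c_z$ with $2<c\le b<\infty$. We call $Z$ {\em admissible} if there are $b_1\in(b,\infty)$, $\gamma_1<1/q$ and $\gamma_2<1$ such that for $0<t-s\le1$
\begin{align}
\|P(t,s)\theta\|_{b_1,c}&\le C(t-s)^{-\gamma_1}\|\theta\|_q,\label{A1}\\
\|P(t,s)\theta\|_Z&\le C(t-s)^{-\gamma_2}\|\theta\|_{\ell_0}\qquad\text{(required only if $q<2$)}.\label{A2}
\end{align}
We show that then $\|v\|_{L^\infty(Z)}\le C$.

By \eqref{A1} and the contractivity on $L^q$, $V$ is bounded in $L^\infty(L^{b_1}_HL^c_z)$. It remains to treat $U$. For $t_0<t\le t_0+1$ put $\cJ g=\int_{t_0}^tP(t,\tau)g(\tau)\,d\tau$. Then
\begin{equation}\label{duh}
U(t)=P(t,t_0)U(t_0)+\cJ(\lambda V-\nH\pi_f)-\cJ\nH\big(\Pi_{\rm mix}+\Pi(V,V)+\Pi(U,U)\big).
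\end{equation}
By Lemma \ref{drift}(a), the first term is at most $C(t-t_0)^{-1/4}\|U(t_0)\|_6$ in $L^\infty$. The second is bounded in $Z$ by \eqref{A1}. For the others we use Lemma \ref{drift}(c) with $r=b$, the embedding $L^b\hookrightarrow Z$, and the estimate
\begin{equation}\label{prod}
\|\cT_s(\phi\psi)\|_b\le C\kappa(s)\|\phi\|_2\|\psi\|_Z .
\end{equation}
To see \eqref{prod}, note that $\phi\psi\in L^{b_*}_HL^{c_*}_z$ with $\frac1{b_*}=\frac12+\frac1b<1$ and $\frac1{c_*}=\frac12+\frac1c<1$, and that $W^{1,b_*}(G)\hookrightarrow L^b(G)$. We take one $\kappa$ for the finitely many operators and exponents which occur.

By \eqref{D} and \eqref{prod}, the first two terms of \eqref{mix} are bounded in $L^2(L^b)$. So is the third. Indeed, $H^1\hookrightarrow L^{b_2}_HL^2_z$ for $\frac1{b_2}=\frac1b-\frac1{b_1}$, so that $(\cA V)U$ is bounded in $L^2(L^b_HL^{c_*}_z)$. Hence $\|\cJ\nH\Pi_{\rm mix}\|_Z\le C$.

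To estimate $\Pi(V,V)$, fix $s\in[0,T)$ and decompose $\nabla V$ as in Step 2 on the interval $(t-s-1,t-s)$. We apply \eqref{prod} and Lemma \ref{drift}(c) to the part containing $g_1$, and \eqref{A2} to the part containing $g_2$. This gives
\begin{multline*}
\big\|\cJ\nH\cT_s[(\cA\partial V)V](\cdot-s)\big\|_Z\\
\le C\kappa(s)\Big(\|V\|_{L^\infty(Z)}+\eta\int_{t-1}^t(t-\tau)^{-\gamma_2}\|g_2(\tau-s)\|_\ell\,d\tau\Big)\le C\kappa(s).
\end{multline*}
Integrating in $s$ and adding the term $s=0$, we obtain $\|\cJ\nH\Pi(V,V)\|_Z\le C$.

Now let $y=\|U\|_Z^2$ and $g=\|\nabla U\|_2^2$. The function $y$ is continuous and periodic; let it attain its maximum $Y$ at $t^*$. By \eqref{prod} and the Cauchy--Schwarz inequality,
\[
\|\Pi(U,U)(\tau)\|_b^2\le C(gy)(\tau)+C\int_0^T\kappa(s)(gy)(\tau-s)\,ds .
\]
Let $t-t_0\le\delta\le1$. We integrate over $\tau\in(t_0,t)$ and distinguish $\tau-s>t_0$ from $\tau-s<t_0$. In view of \eqref{D},
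\[
\|\Pi(U,U)\|^2_{L^2(t_0,t;L^b)}\le C\int_{t_0}^tgy+C\mu(\delta)Y,\qquad\mu(\delta)=\sup_{I\subset(0,T),\,|I|\le\delta}\int_I\kappa .
\]
Note that $\mu(\delta)\to0$ as $\delta\to0$. Inserting all these bounds into \eqref{duh}, we find
\[
y(t)\le\alpha(t)+C\int_{t_0}^tgy,\qquad\alpha(t)=C\big(1+(t-t_0)^{-1/2}g(t_0)+\mu(\delta)Y\big).
\]
Gronwall's lemma and \eqref{D} give $y(t)\le\alpha(t)+C\int_{t_0}^tg\alpha$. By \eqref{D} and Fubini's theorem we can choose $t_0\in(t^*-\delta,t^*-\delta/2)$ with
\[
g(t_0)+\int_{t_0}^{t^*}(\tau-t_0)^{-1/2}g(\tau)\,d\tau\le C/\delta .
\]
Taking $t=t^*$ yields $Y\le C_\delta+C\mu(\delta)Y$, where the last constant does not depend on $\delta$. For small $\delta$ we conclude that $Y\le C$.

\smallskip\noindent
{\em Step 5: Choice of the exponents.} Let first $q\ge2$. Take $b=c=r=5q/2$ and $b<b_1<3q$. Then \eqref{A1} follows from Lemma \ref{drift}(a), since $\frac32(\frac1q-\frac1{b_1})<\frac1q$. This proves the proposition with $m=5q/4$.

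Let now $q<2$. For $2/b+1/c=1$, the exponent in Lemma \ref{drift}(d) for data in $L^q$ and in $L^{\ell_0}$ equals, respectively,
\[
\frac3{2q}-\frac12<\frac1q\qquad\text{and}\qquad\frac3{2\ell_0}-\frac12<1 .
\]
These strict inequalities persist when $2/b+1/c$ is close to $1$. For $b=c$ the same exponents are provided by Lemma \ref{drift}(a), with no assumption on $v$. Hence $Z=L^{3+\eps}$ is admissible for small $\eps>0$, with $b_1=3+2\eps$. Step 4 bounds $v$ in $L^\infty(L^r)$ with $r=3+\eps$.

This bound makes Lemma \ref{drift}(d) available. It shows that $Z=L^{4+\eps}_HL^{2+\eps}_z$ is admissible for small $\eps$, with $b_1=4+2\eps$. A second application of Step 4 completes the proof, with $c=2+\eps$ and $m=2+\eps/2$. The last condition in \eqref{exp} holds for small $\eps$ because $q>1$.
\end{proof}

\section{Maximal Regularity Bounds and Proof of the Existence Result}

We now pass from Proposition \ref{aniso} to a bound in $\bE_{p,q}$.

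\begin{proposition}\label{apriori}
Let $p,q\in(1,\infty)$ with $1/p+1/q\le1$, and let $\mathcal F\subset\bF_{p,q}$ be compact. There is a constant $C$ such that every regular solution with force $f\in\mathcal F$ satisfies $\|v\|_{\bE_{p,q}}+\|u\cdot\nabla v\|_{\bF_{p,q}}\le C$.
\end{proposition}

\begin{proof}
Both norms are finite, because $u\cdot\nabla v$ is bounded and $v=\cS(f-u\cdot\nabla v)$. Since $p\ge q'$, Proposition \ref{aniso} applies. Let $r,m,c$ be as in \eqref{exp} and $W=L^m_HL^\infty_z$. By \eqref{exp} and $1/p+1/q\le1$, there is $a\in(p,\infty)$ with
\begin{equation}\label{a}
\frac1p+\frac1q-\frac12-\frac1m\le\frac1a\le\frac12-\frac1m .
\end{equation}

\noindent
{\em Step 1: The vertical velocity.} Write $w=w_0+w_1$, where
\[
w_0=w(\cS f),\qquad w_1=-w\big(\cS[\dH(v\otimes v)+\partial_z(wv)]\big).
\]
We have $\|w(\phi)\|_W\le C\|\nabla\phi\|_{m,q}\le C\|\phi\|_{H^{1+\sigma,q}}$ with $\sigma=2/q-2/m\in(0,1)$. By (F1), (F2) and the left inequality in \eqref{a}, the map $f\mapsto w_0$ is bounded from $\bF_{p,q}$ to $L^a(W)$. Thus $w_0$ ranges over a compact subset of $L^a(W)$.

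Put $\gamma=\frac34+\frac1{2m}<1$, and fix $a_1\in(a,\infty)$ with $\frac1a-\frac1{a_1}<1-\gamma$. We claim that
\begin{equation}\label{w1}
\|w_1\|_{L^{a_1}(W)}\le C .
\end{equation}
By Lemma \ref{wlem} we may replace $\cS$ by $\cE$ when estimating $w_1$. Since $v\otimes v$ is bounded in $L^\infty(L^m_HL^{c/2}_z)$, (F3) bounds $w(\cE\dH(v\otimes v))$ in $L^{a_1}(W)$.

For the other term, let $\widetilde R_s$ be the heat semigroup on $(-h,0)$ with Neumann condition at $-h$ and Dirichlet condition at $0$. Then $R_s\partial_z\phi=\partial_z\widetilde R_s\phi$ if $\phi(0)=0$. Hence
\[
w\big(\cE\partial_z(wv)\big)(t)=-\int_0^\infty\dH e^{s\Delta_H}\widetilde R_s(wv)(t-s)\,ds .
\]
Let $0<\delta\le\min\{1,T\}$. For $s\le\delta$ the norm of the integrand in $W$ is at most
\[
Cs^{-\frac12-\frac1{2m}-\frac14}\|(wv)(t-s)\|_{2m/3,\,2}\le Cs^{-\gamma}\|w(t-s)\|_W ,
\]
because $\|v\|_{2m,2}\le C$. For $s\ge\delta$ it is at most $C_\delta e^{-s}\|(wv)(t-s)\|_1$, and
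\[
\|wv\|_{L^1(L^1)}\le C\|\nabla v\|_{L^2(L^{3/2})}\|v\|_{L^\infty(L^3)}\le C .
\]
Young's convolution inequality therefore gives
\[
\|w_1\|_{L^{a_1}(W)}\le C_\delta+C\delta^{1-\gamma-\frac1a+\frac1{a_1}}\big(\|w_0\|_{L^a(W)}+\|w_1\|_{L^{a_1}(W)}\big).
\]
The left side is finite for a regular solution. Choosing $\delta$ small proves \eqref{w1}.

\smallskip\noindent
{\em Step 2: The nonlinear term.} By Step 1, the functions $\|w(\cdot)\|_W^a$ are uniformly integrable. So for each $\eps>0$ there is $N_\eps$, independent of the solution, such that $\|w(t)\|_W\le N_\eps+y(t)$ with $\|y\|_{L^a(0,T)}\le\eps$. By H\"older's inequality, the second part of (F2), and Sobolev's embedding,
\[
\|w\,\partial_zv\|_q\le C\|w\|_W\|v\|_{H^{1+2/m,q}},\qquad\|v\cdot\nH v\|_q\le C\|v\|_r\|v\|_{H^{1+3/r,q}} .
\]
The right inequality in \eqref{a} and (F2) give $\bE_{p,q}\hookrightarrow L^{\tilde a}(H^{1+2/m,q})$ for $\frac1{\tilde a}=\frac1p-\frac1a$. With $\sigma=\max\{2/m,3/r\}<1$ we obtain
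\[
\|u\cdot\nabla v\|_{\bF_{p,q}}\le C\eps\|v\|_{\bE_{p,q}}+C(1+N_\eps)\|v\|_{L^p(H^{1+\sigma,q})}\le2C\eps\|v\|_{\bE_{p,q}}+C_\eps .
\]
In the last step we interpolated and used that $v$ is bounded in $L^\infty(L^q)$. Since $v=\cS(f-u\cdot\nabla v)$, the assertion follows from (F1) for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n>\max\{5,p,q\}$, and suppose first that $f\in\bF_{n,n}$. The space $\bE_{n,n}$ embeds compactly into $C([0,T];C^1(\overline\Omega))$. So $B(v)=\cS(u(v)\cdot\nabla v)$ is a continuous and compact map on $\bE_{n,n}$. By Proposition \ref{apriori} for the pair $(n,n)$, all solutions of $v+B(v)=\vartheta\cS f$ with $0\le\vartheta\le1$ lie in a fixed open ball centered at $0$. By the energy identity, $v+\vartheta B(v)=0$ has only the zero solution. The Leray--Schauder degree of $v\mapsto v+B(v)-\cS f$ on the ball is therefore $1$, and a regular solution exists.

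For general $f\in\bF_{p,q}$, choose $f_j\in\bF_{n,n}$ with $f_j\to f$ in $\bF_{p,q}$, and corresponding regular solutions $v_j$. Proposition \ref{apriori} applies to the compact set consisting of $f$ and the $f_j$. By the Aubin--Lions lemma, a subsequence of $(v_j)$ converges to some $v$ weakly in $\bE_{p,q}$ and strongly in $L^p(W^{1,q})$. Along a further subsequence, $u(v_j)\cdot\nabla v_j\to u(v)\cdot\nabla v$ almost everywhere. This sequence is bounded in $\bF_{p,q}$, so it also converges weakly there. Hence $v=\cS(f-u(v)\cdot\nabla v)$, and $v$ is a strong solution.

By uniqueness in (F1), $\cS$ preserves independence of time. If $f$ does not depend on time, the whole argument can thus be carried out in the closed subspaces of time-independent functions.
\end{proof}

\section{Optimality of the Range}

We first compare the two notions of solution.

\begin{proposition}\label{sw}
Let $p,q\in(1,\infty)$ with $1/p+1/q\le3/2$, and let $f\in\bF_{p,q}\cap L^1(L^2)$. Then every strong $T$-periodic solution $v\in\bE_{p,q}$ is a weak $T$-periodic solution.
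\end{proposition}

\begin{proof}
Let $v^N$ be obtained by truncating each component of $v$ at $\pm N$. Let $\Theta_N$ be the function on $\R^2$ with $\Theta_N(0)=0$ and $\nabla\Theta_N(v)=v^N$. Then $\frac12|v^N|^2\le\Theta_N(v)\uparrow\frac12|v|^2$.

By H\"older's inequality, $\|u(\phi)\cdot\nabla\psi\|_q\le C\|\nabla\phi\|_{2q,q}\|\nabla\psi\|_{2q,q}+\|\phi\|_{3q}\|\nabla\psi\|_{3q/2}$. So the nonlinearity is continuous from $D_q$ to $L^q$. Approximating $v(t)$ by smooth elements of $D_q$, see (F1), we get for almost every $t$
\[
(u\cdot\nabla v,v^N)=0,\qquad\|\nabla v^N\|_2^2\le-(\Delta v,v^N).
\]
For almost every $s$ we have $v(s)\in W^{2,q}\subset L^2$. For such $s$ and all $t>s$, testing with $v^N$ gives
\begin{equation}\label{trunc}
\int_\Omega\Theta_N(v(t))+\int_s^t\|\nabla v^N\|_2^2\le\frac12\|v(s)\|_2^2+\int_s^t(f-\nH\pi,v^N).
\end{equation}
Let $X_N=\|v^N\|_{L^\infty(L^2)}+\|\nabla v^N\|_{L^2(L^2)}$, which is finite. Since $1/p'+1/q'\ge1/2$, the Gagliardo--Nirenberg inequality on $G$ gives $\|\overline{v^N}\|_{L^{p'}(L^{q'})}\le CX_N$. As $\pi$ does not depend on $z$, \eqref{trunc} implies $X_N^2\le C(1+X_N)$.

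Hence $v\in L^\infty(\bH)\cap L^2(\bH^1)$, and $\overline{v^N}\to\overline v$ weakly in $L^{p'}(L^{q'})$. Since $\dH\overline v=0$, the pressure term in \eqref{trunc} tends to zero, and \eqref{EI} follows. Weak continuity holds because $v$ is continuous in $L^q$ and bounded in $L^2$. Finally, \eqref{weak} follows by integration by parts.
\end{proof}

The force in Theorem \ref{sharp} will be a sum of short pulses. In each of them, thin columns with large vertical velocity distort a rapidly varying vertical shear, as in the lift-up effect known from hydrodynamic stability. The pulses are so thin that they hardly amplify perturbations.

\begin{lemma}\label{block}
Let $p,q\in(1,\infty)$ with $1/p+1/q>1$, let $0<\eps<1$ and $I=(t_0,t_1)\subset(0,T)$. There is $v\in C_c^\infty(I\times\Omega)$ with $\overline v=0$ such that $v$ and $f=\partial_tv+u(v)\cdot\nabla v-\Delta v$, extended by zero to $(0,T)$, have the following properties.
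\begin{itemize}
\item[(i)] $\|f\|_{L^p(L^q)}+\|f\|_{L^1(L^2)}\le\eps$, while $\|\partial_tv\|_{L^p(L^q)}\ge1$ and $\|\nabla^2v\|_{L^p(L^q)}\ge1$.
\item[(ii)] Let $\tilde v$ be a weak $T$-periodic solution with a good time $s\in(0,t_0]$, and let its force agree with $f$ on $(s,t_1)$. Then there is a good time $s'\in I$ such that $v=0$ on $[s',t_1]$ and $\|\tilde v(s')\|_2\le(1+\eps)\|\tilde v(s)\|_2$. If $\tilde v(s)=0$, then $\tilde v=v$ on $[s,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1: One column.} Let $Q=(0,1)^3$, with variables $(\tau,y)$. Fix nonzero functions $\psi\in C_c^\infty(Q)$ and $\chi,\zeta\in C_c^\infty(-h,0)$ with $\zeta=1$ near $\operatorname{supp}\chi$. For large $K$ put
\[
S(\tau,y)=K^{-1}\sin(Ky_1+K^2\tau).
\]
By cutting off a primitive in $y_1$, choose a vector field $\phi\in C_c^\infty(Q)$ with $\operatorname{div}_y\phi=\partial_\tau S-\Delta_yS$ on $\operatorname{supp}\psi$. Let $R=1+\|(\partial_\tau-\Delta_y)\phi\|_\infty$. For a large integer $\lambda$ set $\tau=\lambda^2(t-t_0)$, $y=\lambda x$, $\Phi=\lambda z+S$, and
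\[
v=\partial_z\Psi,\qquad\Psi=\phi\,\zeta+R\lambda^{-1}\psi\chi\sin\Phi\;e_1,\qquad e_1=(1,0).
\]
Then $\overline v=0$ and $w(v)=-\dH\Psi$. In what follows, the constants in $O(\cdot)$ may depend on $K$ but not on $\lambda$, whereas $c_1,C_1>0$ depend on neither. We have
\[
v=\phi\zeta'+R\psi\chi\cos\Phi\;e_1+O(\lambda^{-1}),\qquad\nabla v=O(\lambda),\qquad w(v)=-\lambda\zeta\operatorname{div}_y\phi+O(1).
\]
Consequently,
\[
u(v)\cdot\nabla v=\lambda^2R(\partial_\tau S-\Delta_yS)\psi\chi\sin\Phi\;e_1+O(\lambda).
\]
This cancels the terms of $(\partial_t-\Delta)v$ which contain $\partial_\tau S$ and $\Delta_yS$ at order $\lambda^2$. What remains is
\begin{multline*}
f=\lambda^2\zeta'(\partial_\tau-\Delta_y)\phi+O(\lambda)\\
+\lambda^2R\chi\Big[\big(\partial_\tau\psi-\Delta_y\psi+(1+|\nabla_yS|^2)\psi\big)\cos\Phi+2\nabla_y\psi\cdot\nabla_yS\,\sin\Phi\Big]e_1 .
\end{multline*}
Since $|\nabla_yS|\le1$, we get $|f|\le C_1R\lambda^2$ once $\lambda$ is large in terms of $K$.

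On the other hand, for $z\in\operatorname{supp}\chi$ the derivatives $\partial_tv$ and $\partial_{x_1}^2v$ equal
\[
-\lambda^2R\,(\partial_\tau S)\,\psi\chi\sin\Phi\;e_1\qquad\text{and}\qquad-\lambda^2R\,(\partial_{y_1}^2S)\,\psi\chi\sin\Phi\;e_1 ,
\]
up to errors bounded by $C_1R\lambda^2$. For large $K$, the norms of $\psi\,\partial_\tau S$ and $\psi\,\partial_{y_1}^2S$ in $L^p_\tau L^q_y$ are at least $c_1K$. For large $\lambda$, the norm of $\chi\sin\Phi$ in $L^q(-h,0)$ is bounded below uniformly in $S$. Put $\nu=2/p+2/q-2$. After adjusting $c_1$ and $C_1$, we obtain
\begin{equation}\label{col}
\|f\|_{L^p(L^q)}\le C_1R\lambda^{-\nu},\qquad\|\partial_tv\|_{L^p(L^q)},\ \|\nabla^2v\|_{L^p(L^q)}\ge(c_1K-C_1)R\lambda^{-\nu}.
\end{equation}
We fix $K$ so large that $(c_1K-C_1)\eps\ge4C_1$.

\smallskip\noindent
{\em Step 2: Many columns.} Let $N$ be the integer part of $(\eps\lambda^\nu/(2C_1R))^q$. Our assumptions give $0<\nu q<2$. Hence $N\to\infty$ and $N/\lambda^2\to0$ as $\lambda\to\infty$. We replace $v$ by the sum of its translates by $N$ distinct points of $\lambda^{-1}\mathbb Z^2/\mathbb Z^2$. These have disjoint supports in $x$. So their forces add, and the norms in \eqref{col} are multiplied by $N^{1/q}$. Moreover,
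\begin{equation}\label{small}
\begin{gathered}
\|f\|_{L^1(L^2)}+\|v\|_{L^\infty(L^2)}+\|\nabla v\|_{L^2(L^2)}=O(N^{1/2}/\lambda)=o(1),\\
\int_I\|\nabla v\|_\infty^2=O(1).
\end{gathered}
\end{equation}
This proves (i) for large $\lambda$. We may also assume that $v$ vanishes in the second half of $I$.

\smallskip\noindent
{\em Step 3: Proof of {\rm(ii)}.} All bounds below are uniform in $\tilde v$ and $s$. Let $\rho=\|\tilde v(s)\|_2$. From \eqref{EI} we get $\|\tilde v(t)\|_2\le\rho+\|f\|_{L^1(L^2)}$ on $[s,t_1]$. If $\eps\rho\ge\|f\|_{L^1(L^2)}$, any good time in the second half of $I$ will do. By \eqref{small} we may thus assume that $\rho=o(1)$ as $\lambda\to\infty$.

Let $\sigma=\tilde v-v$. We add \eqref{EI} for $\tilde v$ to the energy identity for $v$, and subtract twice \eqref{weak} for $\tilde v$ with $\varphi=v$. This gives
\[
\|\sigma(t)\|_2^2+2\int_s^t\|\nabla\sigma\|_2^2\le\rho^2-2\int_s^t(u(\sigma)\cdot\nabla v,\sigma)\le\rho^2+C\int_s^t\|\nabla v\|_\infty\|\nabla\sigma\|_2\|\sigma\|_2 .
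\]
By \eqref{small} and Gronwall's lemma there is $M$, independent of $\lambda$, such that
\begin{equation}\label{M}
\sup_{[s,t_1]}\|\sigma\|_2+\|\nabla\sigma\|_{L^2(s,t_1;L^2)}\le M\rho .
\end{equation}
This settles the case $\rho=0$.

To improve the factor $M$, let $\varphi_j$ be the eigenfunctions from (F1), with eigenvalues $0<\mu_1\le\mu_2\le\dots$ tending to infinity. Let $P_J$ be the orthogonal projection onto the span of the first $J$ of them. By \eqref{weak},
\[
\Big(\frac d{dt}+\mu_j\Big)(\sigma,\varphi_j)=(u(\sigma)\cdot\nabla\varphi_j,\sigma+v)+(u(v)\cdot\nabla\varphi_j,\sigma).
\]
By \eqref{small} and \eqref{M}, the right side has norm at most $C_jM\rho\,(M\rho+o(1))=o(1)\rho$ in $L^1(s,t_1)$. For fixed $J$, therefore, $\|P_J\sigma(t)\|_2\le(1+o(1))\rho$ on $[s,t_1]$.

By \eqref{M} there is a good time $s'$ in the second half of $I$ with $\|\nabla\sigma(s')\|_2\le2M|I|^{-1/2}\rho$. Since $\tilde v(s')=\sigma(s')$, it follows that
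\[
\|\tilde v(s')\|_2\le\big(1+o(1)+2M|I|^{-1/2}\mu_{J+1}^{-1/2}\big)\rho .
\]
We choose first $J$ and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $\eps_j\in(0,1)$, $j\ge1$, with arbitrarily small sum and with
\[
A:=\prod_{j\ge1}(1+\eps_j)^2<1+\frac T{2h^2}.
\]
Let $v_j$, $f_j$ be given by Lemma \ref{block} for $\eps_j$ and $I_j=(T-2^{-j}T,\,T-2^{-j-1}T)$, and extend them periodically. Put $v=\sum v_j$ and $f=\sum f_j$. The second series converges in $\bF_{p,q}\cap L^1(L^2)$, with norm at most $\sum\eps_j$. By the energy identity for $v_j$, the first converges in $L^\infty(\bH)\cap L^2(\bH^1)$. The partial sums are smooth solutions with zero pressure, so $v$ is a weak $T$-periodic solution. By Lemma \ref{block}(i), neither $\partial_tv$ nor $\nabla^2v$ belongs to $L^p(L^q)$.

Let $\tilde v$ be any weak $T$-periodic solution with force $f$. Pick a good time $s_0\in(T/4,T/2)$ and put $\rho=\|\tilde v(s_0)\|_2$. Lemma \ref{block}(ii) yields successively good times $s_j\in I_j$ with $\|\tilde v(s_j)\|_2^2\le A\rho^2$. The force vanishes on $(T,T+s_0)$. Applying \eqref{EI} between $s_j$ and $T+s_0$ and letting $j\to\infty$, we get
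\begin{equation}\label{last}
\rho^2+2\int_T^{T+s_0}\|\nabla\tilde v\|_2^2\le A\rho^2 .
\end{equation}
For almost every $t\in(T,T+s_0)$, \eqref{EI} and Poincar\'e's inequality give
\[
\rho=\|\tilde v(T+s_0)\|_2\le\|\tilde v(t)\|_2\le h\|\nabla\tilde v(t)\|_2 .
\]
Thus $(1+T/(2h^2))\rho^2\le A\rho^2$, which forces $\rho=0$. Lemma \ref{block}(ii) now gives $\tilde v=v$ on $[s_0,T)$, and \eqref{last} gives $\tilde v=0=v$ on $[T,T+s_0]$. So $v$ is the only weak $T$-periodic solution. The last assertion of the theorem follows from Proposition \ref{sw}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The condition is sufficient by Theorem \ref{main} and Proposition \ref{sw}. It is necessary by Theorem \ref{sharp}.
\end{proof}

\end{document}
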